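\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Belief Propagation as a Soft Majority:\\ A Short Proof of Robustness to Semirandom Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins and Li proved that belief propagation on a deep $d$-ary broadcast tree with correlation $\eps$ computes the posterior of the root to any desired accuracy, even if an adversary controls a random $\rho$-fraction of the leaves. Their theorem assumes $d\eps^2>C\log\frac{d}{1-\eps}$ and $\rho\le c\eps$. We give a self-contained proof of little more than a page. After a change of scale, belief propagation is a recursive soft majority of votes in $[-1,1]$, and one induction using Hoeffding's lemma handles every $\eps$.

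The proof shows that the error vanishes exponentially in the depth as soon as $d\eps^2\ge24\log d$ and $\rho\le\eps/4$. We show separately that, for belief propagation, the factor $\log d$ cannot be removed.
\end{abstract}

\section{Introduction}

Belief propagation (BP) computes posterior distributions on a tree exactly, provided that the observations given to it are genuine. What does it compute when some of them have been chosen by an adversary? Hopkins and Li \cite{HL24} studied this question in the following standard model.

\begin{definition}[Broadcast process]
Let $d\ge2$ and $0<\eps<1$. Each vertex $u$ of the complete $d$-ary tree of depth $t\ge1$ receives a spin $\sigma_u\in\{\pm1\}$. The root spin $\sigma_R$ is uniform. Independently across edges, a child copies its parent's spin with probability $\frac{1+\eps}2$ and negates it otherwise. The vector of leaf spins is denoted $\sigma_L$.
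\end{definition}

Above the Kesten--Stigum threshold, that is, when $d\eps^2>1$, the leaves retain information about the root as $t\to\infty$ \cite{EKPS00}. An adversary who may corrupt any small constant fraction of the leaves can destroy this information. The main theorem of \cite{HL24} says that if the corruptible leaves are instead chosen at random, and $d\eps^2$ is logarithmically large, then the adversary has a vanishing effect on BP. The purpose of this paper is to give a simple proof of that theorem.

\paragraph{Organization}
Section~\ref{sec:results} states the results, Section~\ref{sec:related} describes earlier work and what we take from it, and Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire proof of the main theorem. Section~\ref{sec:lower} gives two complementary lower bounds, which that proof does not use.

\subsection{Results}\label{sec:results}

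\begin{definition}[$\rho$-semirandom adversary \cite{HL24}]
Each leaf is \emph{exposed} with probability $\rho$, independently of the other leaves and of all spins. A $\rho$-semirandom adversary $A$ sees $\sigma_L$ and the exposed set. It returns, possibly at random, a sign vector $A(\sigma_L)$ which agrees with $\sigma_L$ at every unexposed leaf.
\end{definition}

Let $\{X\mid Y\}$ denote the conditional law of $X$ given $Y$, and $d_{TV}$ the total variation distance. The error of an algorithm against $A$ at depth $t$ is
\[
\err_t(\texttt{ALG},A)=\EE\, d_{TV}\big(\{\sigma_R\mid\sigma_L\},\ \texttt{ALG}(A(\sigma_L))\big),
\]
where the expectation is over all the randomness. The algorithm \texttt{BP} returns the posterior that would be correct if its input were uncorrupted. Throughout, logarithms are natural and
\[
\beta=\artanh\eps=\tfrac12\log\tfrac{1+\eps}{1-\eps}\ \ge\ \eps .
\]

\begin{theorem}[Main theorem, proof in Section~\ref{sec:main}]\label{thm:main}
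Suppose $d\eps^2\ge24\log d$ and $\rho\le\eps/4$. Then for every $t$ and every $\rho$-semirandom adversary $A$,
\[
\err_t(\texttt{BP},A)\le\beta\, d^{-t}.
\]
In particular, if $d\eps^2>24\log\frac d{1-\eps}$ and $0<\delta<1$, then $\err_t(\texttt{BP},A)\le\delta$ for all $t\ge1+\frac{\log(1/\delta)}{\log d}$.
\end{theorem}

The second assertion is the main theorem of \cite{HL24}, with $C=24$, $\rho_0=\eps/4$ and $t_0(\delta,d)=1+\log(1/\delta)/\log d$ in their notation. Their statement allows $C$ to depend on $\delta$. As in their proof, it does not do so here. The first assertion shows in addition that the factor $\frac1{1-\eps}$ is not needed for the error to vanish.

At the price of a larger constant in place of $24$, the same proof allows $\rho$ to be any fixed fraction, less than one, of $\frac{\eps}{1+\eps}$ (Remark~\ref{rem:rate}). No algorithm can tolerate the rate $\frac{\eps}{1+\eps}$ itself.

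\begin{proposition}[Proof in Section~\ref{sec:lower}]\label{prop:rate}
If $\rho\ge\frac\eps{1+\eps}$, there are $\rho$-semirandom adversaries $A_{+1},A_{-1}$ such that $\{A_s(\sigma_L)\mid\sigma_R=s\}$ is the uniform distribution for both $s=\pm1$.
\end{proposition}

Hopkins and Li ask whether robust inference is possible whenever $d\eps^2>1$. For BP itself the answer is no.

\begin{proposition}[Proof in Section~\ref{sec:lower}]\label{prop:log}
Let $d$ be sufficiently large, $1<d\eps^2\le\frac13\log d$, and $\rho>0$. If $A$ sets every exposed leaf to $+1$, then $\err_t(\texttt{BP},A)$ does not tend to $0$ as $t\to\infty$.
\end{proposition}

\paragraph{Open question: other algorithms}
We do not settle whether some algorithm other than BP achieves vanishing error for all $d\eps^2>1$, with a corruption rate $\rho(d,\eps)>0$.

\subsection{Related Work}\label{sec:related}

\paragraph{Robustness of belief propagation}
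Mossel, Neeman and Sly \cite{MNS16} showed that independent noise at the leaves does not change the limiting accuracy of reconstruction when $d\eps^2$ exceeds a large constant. Yu and Polyanskiy \cite{YP22} extended this to all $d\eps^2>1$. The recent robust community detection algorithm of \cite{HHMRS26} also uses BP, and analyzes it by reducing to independent noise.

The only earlier proof we know for the semirandom adversary is that of \cite{HL24}, which builds on \cite{MNS16}. We keep the basic strategy of these two papers: an expected discrepancy contracts from level to level, because the derivative of the update is bounded by a product over children. The use of monotonicity, and of a separate worst case in each subtree to restore independence, also comes from \cite{HL24}.

\paragraph{Ising models and recursive majority}
The log-likelihood form of BP and comparison with extreme boundary conditions are classical tools for ferromagnets; see, for example, \cite{DM10,MX16}. Our inductive bound on the mean vote follows the pattern of the analysis of recursive majority \cite{Mos98}. Moitra, Perry and Wein \cite{MPW16} proved that recursive majority is robust in a different semirandom model. Their goal is to guess the root spin, rather than to compute its posterior.

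\subsection{Overview of Proofs}\label{sec:overview}

\paragraph{Recovery from the semirandom adversary}
We divide each log-likelihood message by its largest possible value and call the result a \emph{vote}. Votes lie in $[-1,1]$. A parent's vote is $\phi(s)$, where $s$ is the sum of its children's votes and $\phi$ is a moving average of $y\mapsto\tanh(\beta y)$. It follows that $1-\phi$ and $\phi'$ are bounded by the same decaying exponential, with constants that do not depend on $\eps$.

Every corrupted run of BP lies between two extreme runs, in which the exposed leaves are all set to $-1$ or all set to $+1$. Hoeffding's lemma bounds the expectation of our exponential in the lower run. Applied to $1-\phi$, this one estimate shows that votes remain as reliable as they were at the leaves. Applied to $\phi'$, it shows that the gap between the two runs contracts.

\paragraph{Comparison with the earlier proof}
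The proof in \cite{HL24} works with $\sqrt{(1-\eps x)/(1+\eps x)}$, which is not bounded uniformly as $\eps\to1$, and treats small and large $\eps$ separately. Small $\eps$ requires Taylor estimates. Large $\eps$ requires truncation, a sum over sets of badly perturbed children, and an adaptation of \cite[Lemma 3.16]{MNS16}. Both cases regard the corrupted beliefs as perturbations of the true ones. They therefore need a second-moment argument to show that the true beliefs are accurate, and a separate base case to show that the perturbation starts out small.

None of these steps appears below. Bounded votes remove the case distinction. Since we control the lower run directly, we need no estimate on the true beliefs, and the base case is immediate.

\paragraph{Lower bounds}
At rate $\frac{\eps}{1+\eps}$ the adversary can cancel the correlation between each leaf and its parent. For Proposition~\ref{prop:log}, we show that each level multiplies a small one-sided perturbation by roughly $\frac14d\eps(1-\eps^2)^{d-1}$ or more.

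\section{Preliminaries}\label{sec:prelim}

The children of $u$ are $u1,\dots,ud$, and leaves have height $0$. On input $\tau\in\{\pm1\}^{d^t}$, BP assigns the belief $Z_v=\tau_v$ to each leaf $v$ and then computes $Z_u=BP(Z_{u1},\dots,Z_{ud})$, where
\begin{equation}\label{eq:bp}
BP(x_1,\dots,x_d)=\frac{\prod_i(1+\eps x_i)-\prod_i(1-\eps x_i)}{\prod_i(1+\eps x_i)+\prod_i(1-\eps x_i)}
=\tanh\Big(\sum_i\artanh(\eps x_i)\Big).
\end{equation}
It outputs the distribution on $\{\pm1\}$ with mean $Z_R(\tau)$. Bayes' rule gives $Z_R(\sigma_L)=\EE[\sigma_R\mid\sigma_L]$, so
\begin{equation}\label{eq:err}
\err_t(\texttt{BP},A)=\tfrac12\EE\big|Z_R(A(\sigma_L))-Z_R(\sigma_L)\big|.
\end{equation}
The only outside result we need is Hoeffding's lemma \cite{Hoe63}: if $Y$ takes values in $[-1,1]$ and $\lambda\in\RR$, then
\begin{equation}\label{eq:hoeffding}
\EE e^{\lambda Y}\le e^{\lambda\EE Y+\lambda^2/2}.
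\end{equation}

\section{$\rho$-semirandom Adversary}\label{sec:main}

Define the \emph{vote} of $u$ to be $M_u=\beta^{-1}\artanh(\eps Z_u)\in[-1,1]$. The vote of a leaf is its input sign, and \eqref{eq:bp} becomes
\[
M_u=\phi(M_{u1}+\dots+M_{ud}),\qquad\text{where}\quad \phi(s)=\beta^{-1}\artanh\big(\tanh\beta\,\tanh(\beta s)\big).
\]
Our first lemma says that $\phi$ behaves like a smoothed sign function.

\begin{lemma}[Soft majority]\label{lem:phi}
The function $\phi$ is odd and increasing. For all $0\le\mu\le\beta$ and $s\in\RR$,
\[
1-\phi(s)\le2e^{\mu(1-s)}\qquad\text{and}\qquad\phi'(s)\le e^{\mu(1-s)}.
\]
\end{lemma}

Let $M_u^-$ be the vote of $u$ when the input is $\sigma_L$ with every exposed leaf reset to $-1$. Define $M_u^+$ in the same way with $+1$, and let $G_u=M_u^+-M_u^-$ be the \emph{gap}. These variables depend only on the spins and exposures of the leaves below $u$. Since $\phi$ is increasing, whatever the adversary does,
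\begin{equation}\label{eq:sandwich}
M_u(\sigma_L)\ \text{ and }\ M_u(A(\sigma_L))\ \text{ both lie in }[M_u^-,M_u^+].
\end{equation}
So it is enough to bound the gap.

\begin{lemma}[Contraction]\label{lem:contract}
Let $\mu=\eps-(1+\eps)\rho$ and $q=13e^{-d\mu^2/2}$. If $\mu>0$ and $q\le\rho$, then every vertex $u$ of height $k$ satisfies
\[
\textup{(a)}\quad\EE[M_u^-\mid\sigma_u=+1]\ge1-2\rho,
\qquad\qquad
\textup{(b)}\quad\EE G_u\le2\rho\,(dq)^k.
\]
\end{lemma}

We first derive the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An adversary can simulate a smaller $\rho$ by ignoring exposed leaves at random, so we may take $\rho=\eps/4$. Then $\mu\ge\eps/2$. Since $d\ge d\eps\ge d\eps^2\ge24\log2>16$,
\[
q\le13e^{-d\eps^2/8}\le13d^{-3}\le d^{-2}\le\eps/4,
\]
and Lemma~\ref{lem:contract} applies. The belief $Z_R=\eps^{-1}\tanh(\beta M_R)$ is a $(\beta/\eps)$-Lipschitz function of the vote. Hence \eqref{eq:err}, \eqref{eq:sandwich} and (b) give
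\[
\err_t(\texttt{BP},A)\le\frac\beta{2\eps}\EE G_R\le\frac{\beta\rho}{\eps}(dq)^t\le\beta d^{-t}.
\]
Under the hypothesis of the second assertion, $\beta\le\log\frac d{1-\eps}\le d$, so the error is at most $d^{1-t}\le\delta$.
\end{proof}

\subsection{The update is a soft majority}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
By the addition formula for $\cosh$,
\[
\phi(s)=\frac1{2\beta}\log\frac{\cosh(\beta(s+1))}{\cosh(\beta(s-1))}=\frac12\int_{s-1}^{s+1}\tanh(\beta y)\,dy .
\]
Thus $\phi$ is odd and increasing, $\phi(s)\ge\tanh(\beta(s-1))$, and $2\phi'(s)=\tanh(\beta(s+1))-\tanh(\beta(s-1))$. Both $\frac12(1-\phi(s))$ and $\phi'(s)$ are therefore at most
\[
\frac{1-\tanh(\beta(s-1))}2=\frac1{1+e^{2\beta(s-1)}}\le\min\{1,e^{2\beta(1-s)}\}\le e^{\mu(1-s)}.\qedhere
\]
\end{proof}

\subsection{Contraction of the gap}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Negating all spins preserves their law. Since $\phi$ is odd, it sends $(M_u^-,M_u^+)$ to $(-M_u^+,-M_u^-)$, and so leaves every gap unchanged. Hence conditioning on a single spin does not affect the expectation of a gap.

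We induct on the height. At a leaf, (a) and (b) hold with equality. Let $u$ have height $k+1$, and write $\EE_+$ for expectation given $\sigma_u=+1$. Under this conditioning the pairs $(M_{ui}^-,G_{ui})$, $1\le i\le d$, are independent. Using (a) when $\sigma_{ui}=+1$ and the bound $M_{ui}^-\ge-1$ otherwise,
\[
\EE_+M_{ui}^-\ge\frac{1+\eps}2(1-2\rho)-\frac{1-\eps}2=\mu .
\]
Hoeffding's lemma \eqref{eq:hoeffding} gives $\EE_+e^{-\mu M_{ui}^-}\le e^{-\mu^2/2}$. Since $\mu\le1$ and $e^{5/2}<13$, it follows that
\[
W_i:=\exp\Big(2\mu-\mu\sum_{j\ne i}M_{uj}^-\Big)\qquad\text{satisfies}\qquad\EE_+W_i\le e^{2\mu-(d-1)\mu^2/2}\le q .
\]

Put $S^\pm=\sum_jM_{uj}^\pm$, so that $M_u^\pm=\phi(S^\pm)$. Because $M_{ui}^-\ge-1$, we have $e^{\mu(1-S^-)}\le W_i$ for every $i$. Lemma~\ref{lem:phi} applies, as $\mu\le\eps\le\beta$, and yields
\[
1-M_u^-\le2W_1
\qquad\text{and}\qquad
G_u=\int_{S^-}^{S^+}\phi'(s)\,ds\le e^{\mu(1-S^-)}\sum_iG_{ui}\le\sum_iW_iG_{ui}.
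\]
The first inequality gives $\EE_+[1-M_u^-]\le2q\le2\rho$, which is (a). In the second, $W_i$ and $G_{ui}$ are conditionally independent, so
\[
\EE G_u=\EE_+G_u\le\sum_i\EE_+W_i\cdot\EE_+G_{ui}\le q\sum_i\EE G_{ui}\le2\rho\,(dq)^{k+1},
\]
which is (b).
\end{proof}

This completes the proof of the main theorem.

\begin{remark}\label{rem:rate}
Let $0<\gamma\le\frac12$. The bound $\err_t(\texttt{BP},A)\le\beta d^{-t}$ also holds when $d\eps^2\ge6\gamma^{-2}\log d$ and $\rho\le(1-\gamma)\frac\eps{1+\eps}$. Indeed, for the largest such $\rho$ we have $\mu=\gamma\eps$ and $q\le13d^{-3}\le d^{-2}\le\eps/4\le\rho$, and the rest of the proof is unchanged.
\end{remark}

\section{Lower bounds}\label{sec:lower}

The first argument is a two-sided version of a coupling in \cite{HL24}, where the adversary also resamples the internal spins.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
We may take $\rho=\frac\eps{1+\eps}$. The adversary $A_s$ samples internal spins from their conditional law given $\sigma_L$ and $\sigma_R=s$, independently of the exposed set. It then flips each exposed leaf that agrees with its sampled parent.

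Given $\sigma_R=s$, the sampled spins and $\sigma_L$ form a broadcast process started from $s$. Conditionally on the sampled spins, the output leaves are therefore independent, and each agrees with its sampled parent with probability $\frac{1+\eps}2(1-\rho)=\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $X_u\le Z_u$ be the beliefs on inputs $\sigma_L$ and $A(\sigma_L)$. For $u$ of height $k$, put $D_k=\EE[Z_u-X_u]$, so that $D_t=2\err_t(\texttt{BP},A)$. We have $D_k>0$, because $BP$ is strictly increasing in each argument.

Define $BP$ on $d-1$ arguments by the same formula \eqref{eq:bp}. If $y=BP(x_j:j\ne i)$, then
\[
BP(x_1,\dots,x_d)=\frac{y+\eps x_i}{1+\eps x_iy},
\qquad
\frac{\partial BP}{\partial x_i}=\frac{\eps(1-y^2)}{(1+\eps x_iy)^2}\ge\frac\eps4(1-y^2).
\]
Let $u$ have height $k+1$. Changing one argument at a time gives
\begin{equation}\label{eq:hybrid}
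Z_u-X_u\ge\frac\eps4\sum_i(1-Y_i^2)(Z_{ui}-X_{ui}),
\end{equation}
where $Y_i=BP(Z_{u1},\dots,Z_{u(i-1)},X_{u(i+1)},\dots,X_{ud})$. The two factors in each summand are independent given $\sigma_u$.

Let $\bar Y_i=BP(X_{uj}:j\ne i)$. Since $BP$ is Lipschitz on the cube, and $\bar Y_i^2$ is unchanged by negating all spins,
\[
\EE[1-Y_i^2\mid\sigma_u]\ge\EE[1-\bar Y_i^2]-O_{d,\eps}(D_k).
\]
Now $\EE[1-\bar Y_i^2]$ is the minimum mean squared error for estimating $\sigma_u$ from the leaves below the children $uj$, $j\ne i$. By the Markov property, it is at least the minimum error for estimating $\sigma_u$ from the spins of those children. Let $P_\pm$ be the law of these $d-1$ spins given $\sigma_u=\pm1$. Computing the latter error and applying Cauchy--Schwarz,
\[
\EE[1-\bar Y_i^2]\ge\sum_z\frac{2P_+(z)P_-(z)}{P_+(z)+P_-(z)}\ge\Big(\sum_z\sqrt{P_+(z)P_-(z)}\Big)^2=(1-\eps^2)^{d-1}.
\]

Taking expectations in \eqref{eq:hybrid} now gives
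\[
D_{k+1}\ge\big(\kappa-O_{d,\eps}(D_k)\big)D_k,\qquad\text{where}\quad\kappa=\tfrac14d\eps(1-\eps^2)^{d-1}.
\]
The hypotheses imply $d\eps\ge\sqrt d$ and $(1-\eps^2)^{d-1}\ge d^{-1/3-o(1)}$, so $\kappa>1$ for large $d$. If $D_k$ tended to $0$, this positive sequence would eventually be increasing, a contradiction.
\end{proof}

\end{document}
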